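# An elementary proof of the Boos–Cerulli Irelli theorem on symmetric degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boos and Cerulli Irelli proved that, for orthogonal and symplectic representations of a symmetric quiver of type A, the symmetric Ext-order, the symmetric degeneration order and the ordinary degeneration order coincide. We give a short proof for all orientations and both signs. A representation is recorded by a symmetric integer matrix, and two explicit moves on this matrix come from isotropic subrepresentations. The first row in which two matrices differ shows which move to make. Apart from linear algebra, we use only the decomposition of a type A representation into intervals.

## 1. The theorem

Let $Q$ be a quiver with vertices $1,\dots,n$ and one arrow between $e$ and $e+1$ for each $1\le e<n$. We call this arrow *edge $e$*. Put $\sigma(i)=n+1-i$. We assume that $Q$ is *symmetric*, meaning that $\sigma$ is an isomorphism $Q\to Q^{\rm op}$. Equivalently, edges $e$ and $n-e$ both point left or both point right.

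Fix $\varepsilon=\pm1$. Let $V=\bigoplus V_i$ be a finite-dimensional complex vector space with a nondegenerate bilinear form such that $\langle v,w\rangle=\varepsilon\langle w,v\rangle$, and $\langle V_i,V_j\rangle=0$ unless $j=\sigma(i)$. Let $G=\prod \mathrm{GL}(V_i)$, and let $G^\varepsilon\subset G$ be the subgroup of isometries. A representation $M$ of $Q$ on $V$, viewed as an endomorphism of $V$, is an *$\varepsilon$-representation* if $\langle Mv,w\rangle+\langle v,Mw\rangle=0$.

The *dual* $M^*$ of a representation has the spaces $(M_{\sigma(i)})^*$ and the transposed maps. (The dual $\nabla M$ of [BC] uses their negatives and is isomorphic to $M^*$.) For $\varepsilon$-representations $M,M'$ on $V$, write $M\rightsquigarrow M'$ if
$$M'\cong L\oplus L^*\oplus L^\perp/L$$
for some isotropic subrepresentation $L\subset M$, possibly zero. Write $\hom$ for $\dim\operatorname{Hom}$.

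**Theorem** ([BC, Theorem 7.1]). *For $\varepsilon$-representations $M,N$ on $V$, the following are equivalent.*

1. *$M\le^\varepsilon_{\rm Ext}N$: there is a chain $M\rightsquigarrow\cdots\rightsquigarrow N$.*
2. *$M\le^\varepsilon_{\deg}N$: $N\in\overline{G^\varepsilon M}$.*
3. *$M\le_{\deg}N$: $N\in\overline{GM}$.*
4. *$\hom(M,U)\le\hom(N,U)$ for every indecomposable representation $U$.*

The equivalence of (3) and (4) is classical [AD, B], but we do not assume it.

### Earlier proofs

The proof in [BC] analyses the Auslander–Reiten quiver in detail. It then determines generic quotients, generic isotropic embeddings and generic $\varepsilon$-subquotients. It also uses Bongartz's cancellation theorem [B] and the implication (4)⇒(3).

Boos, Cerulli Irelli, Fang and Fourier [BCFF] give a proof by rank sequences. It covers the equioriented quiver in two of the four types, namely ($n$ odd, $\varepsilon=-1$) and ($n$ even, $\varepsilon=1$).

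Kinser, Lanini and Rajchgot [KLR] describe the order (2) by the Bruhat order on involutions. They use slices in symmetric varieties, the Richardson–Springer description of Borel orbit closures [RS], and, for one sign, a result of Boos and Cerulli Irelli. Their main theorems concern orbit closures rather than condition (1).

I know of no earlier proof of the full theorem other than that of [BC].

### What is new

The proof below covers the full theorem and uses none of the machinery just listed. Its only representation-theoretic input is the following: *every representation of a type A quiver is a direct sum of interval representations, with unique multiplicities* (Gabriel [G] and Krull–Schmidt). It also shows that the two moves of Lemma 5 generate the order, for every orientation and both signs. It works unchanged over any algebraically closed field of characteristic different from 2.

Several ingredients have precedents, although everything we use is proved here.

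- Lemma 1(a) is due to [DW, MWZ], and Lemma 1(b) is [BC, Theorem 3.1].
- Our matrix is a version of the multiplicity matrix of the Zelevinsky permutation [Z, KR, XZ].
- In the setting of [BCFF], Move I gives their symmetric cuts and shifts.
- Section 5 adapts the usual proof of the rank criterion for the Bruhat order [BB, §2.1]. For permutation matrices, the moves are closely related to Incitti's covering relations for involutions [I].

## 2. Forms and the easy implications

We first remove some signs. Put
$$\eta=(-1)^{n+1}\varepsilon,\qquad \psi(v,w)=(-1)^i\langle v,w\rangle\quad(v\in V_i).$$
Then $\psi(w,v)=\eta\,\psi(v,w)$, and $M$ is an $\varepsilon$-representation exactly when $\psi(Mv,w)=\psi(v,Mw)$. Graded isometries and orthogonal complements of graded subspaces are unchanged. So from now on, a *form* on a representation $M$ means an isomorphism $\psi:M\to M^*$ with $\psi^*=\eta\psi$.

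**Lemma 1.** (a) *Two representations with forms that are isomorphic are isometric.*

(b) *If $L$ is an isotropic subrepresentation of an $\varepsilon$-representation $M$, then $\overline{G^\varepsilon M}$ contains an $\varepsilon$-representation isomorphic to $L\oplus L^*\oplus L^\perp/L$.*

*Proof.* (a) Let $\psi,\psi'$ be forms on $M$. The automorphism $\varphi=\psi^{-1}\psi'$ is self-adjoint for $\psi$. Like every invertible matrix, it has a square root $h$ that is a polynomial in $\varphi$. Then $h$ is a self-adjoint automorphism of $M$, so $\psi'(v,w)=\psi(hv,hw)$.

(b) Choose a graded complement $C$ of $L^\perp$. It is paired perfectly with $L$, so we can define a graded map $\theta:C\to L$ by $\psi(\theta v,w)=\frac12\psi(v,w)$ for $v,w\in C$. Then $L'=(1-\theta)C$ is an isotropic complement of $L^\perp$. With $Y=(L\oplus L')^\perp$ we have $V=L\oplus Y\oplus L'$.

Let $\lambda(t)\in G^\varepsilon$ act on these summands by $t,1,t^{-1}$. Since $L$ and $L^\perp=L\oplus Y$ are subrepresentations, $M$ is block triangular. As $t\to0$, $\lambda(t)M\lambda(t)^{-1}$ tends to its block diagonal part $L\oplus L^\perp/L\oplus M/L^\perp$. Finally, $\psi$ induces $M/L^\perp\cong L^*$. ∎

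Lemma 1 gives (1)⇒(2), and (2)⇒(3) is trivial. The space $\operatorname{Hom}(M,U)$ is the kernel of a matrix depending polynomially on $M$. Its dimension is therefore upper semicontinuous, which gives (3)⇒(4). It remains to prove (4)⇒(1).

## 3. The matrix of a representation

Label edge $e$ by the integer $+e$ if it points left ($e\leftarrow e+1$), and by $-e$ if it points right. Let $I\subset\mathbb Z$ consist of these labels and $0$. The indices $a,b,c,d,k,x,y$ lie in $I$, and intervals such as $[a,c)$ are taken in $I$.

A *cell* is a pair $(a,b)\in I^2$ with $|a|+|b|\le n$. It is *inner* if the inequality is strict, and a *boundary* cell otherwise. Row $0$ has no boundary cell, and every other row has exactly one. The symmetry of $Q$ says:

$$\text{the two coordinates of a boundary cell have the same sign.}\tag{B}$$

For a cell $(a,b)$, let $U_{ab}$ be the representation with $\mathbb C$ at the vertices $|a|<i\le n-|b|$, identity maps between them, and zero elsewhere. The inner cells index the interval representations, and boundary cells give $U_{ab}=0$. Dual bases identify $U_{ab}^*=U_{ba}$.

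For example, for $1\to2\leftarrow3\to4$ the cells and the supports of the $U_{ab}$ are as follows.
$$\begin{array}{r|cccc}
a\backslash b&-3&-1&0&2\\\hline
-3&&\varnothing&4&\\
-1&\varnothing&23&234&2\\
0&1&123&1234&12\\
2&&3&34&\varnothing
\end{array}$$

For cells with $a\le x$ and $b\ge y$, the *canonical map* $U_{ab}\to U_{xy}$ is the identity on the common support and zero elsewhere. We denote it by $1$, even when it is zero.

**Lemma 2.** (a) *Canonical maps are morphisms, and their duals and composites are canonical. We have $\hom(U_{ab},U_{xy})=1$ if $a\le x$, $b\ge y$ and the supports meet. Otherwise $\hom(U_{ab},U_{xy})=0$.*

(b) *If $a\le c$, $b\le d$ and the four pairs below are cells, then the following sequence is exact:*
$$0\to U_{ad}\xrightarrow{(1,1)^T}U_{ab}\oplus U_{cd}\xrightarrow{(1,-1)}U_{cb}\to0 .$$

*Proof.* (a) A morphism $U_{ab}\to U_{xy}$ is a single scalar on the common support and zero elsewhere. Suppose the supports meet. We must decide when the scalar $1$ commutes with the arrows at the two ends of the common support.

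At the left end there is no condition if $a=x$. If $|a|<|x|$, the condition is that edge $|x|$ points left, that is, $x>0$. If $|a|>|x|$, it is that edge $|a|$ points right, that is, $a<0$. In each case the condition is equivalent to $a\le x$. By duality, the condition at the right end is $b\ge y$.

The claim about duals is clear. For composites, $a\le a'\le a''$ implies $|a'|\le\max(|a|,|a''|)$, and likewise for the second index. So the middle support contains the intersection of the outer two.

(b) At a vertex $i$ we have $\dim(U_{ab})_i=\mathbf 1_{|a|<i}+\mathbf 1_{i\le n-|b|}-1$. Hence the middle dimension is the sum of the outer dimensions. If it is $1$, the sequence at $i$ consists of one isomorphism $\pm1$. If it is $2$, the sequence is $\mathbb C\to\mathbb C^2\to\mathbb C$ with the displayed maps. Both are exact. ∎

Define the $I\times I$ matrix $\mu(M)$ of a representation $M$ by
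$$\mu(M)_{ab}=\begin{cases}\text{the multiplicity of }U_{ab}\text{ in }M&\text{for an inner cell},\\ \text{the rank of }M\text{ on edge }|a|&\text{for a boundary cell},\\ 0&\text{otherwise.}\end{cases}$$
Row $a$ sums to $\dim M_{|a|+1}$, because an interval containing the vertex $|a|+1$ either starts there or contains edge $|a|$.

Call a matrix $\mu$ of nonnegative integers *admissible* if it is supported on cells, is symmetric, and has even diagonal when $\eta=-1$. Put $U(\mu)=\bigoplus U_{ab}^{\oplus\mu_{ab}}$.

**Lemma 3.** *If $M$ has a form, then $\mu(M)$ is admissible. If $\mu$ is admissible, then $U(\mu)$ has a form.*

*Proof.* Symmetry of $\mu(M)$ follows from $M\cong M^*$. Now let $\eta=-1$.

Suppose $U=U_{aa}\ne0$. Its multiplicity in $M$ is the rank of the composition pairing
$$\operatorname{Hom}(M,U)\times\operatorname{Hom}(U,M)\to\operatorname{End}(U)=\mathbb C,$$
since a nonzero composite $U\to T\to U$ with $T$ indecomposable forces $T\cong U$. The form $\psi$ turns this pairing into the skew form $(f,g)\mapsto f^*\psi g$ on $\operatorname{Hom}(U,M)$, so the rank is even. If instead $(a,a)$ is a boundary cell, its entry is the rank of the skew form $\psi(Mv,w)$ on the source of the middle edge. This is also even.

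For the second claim, every $Z\oplus Z^*$ has the hyperbolic form, and for $\eta=1$ the identity is a form on $U_{aa}$. ∎

Now let $M,N$ be $\varepsilon$-representations on $V$, and put
$$\Delta=\mu(M)-\mu(N),\qquad \delta(x,y)=\sum_{a\le x,\ b\le y}\Delta_{ab}.$$
Both $\Delta$ and $\delta$ are symmetric. Every row and column of $\Delta$ sums to zero.

**Lemma 4.** *For all $x,y\in I$,*
$$\sum_{a\le x,\ b<y}\Delta_{ab}=\begin{cases}\hom(N,U_{xy})-\hom(M,U_{xy})&\text{if }|x|+|y|<n,\\0&\text{otherwise.}\end{cases}$$
*In particular, condition (4) implies $\delta\ge0$.*

*Proof.* The conditions $a\le x$ and $b\ge y$ cut $I^2$ into four quadrants. The sums of $\Delta$ over these agree up to sign. The required sum is minus the sum over $T=\{a\le x,\ b\ge y\}$.

Suppose $|x|+|y|\ge n$. Consider the quadrant opposite to the one containing $(0,0)$. There $|a|\ge|x|$, with equality only if $a<0$, and $|b|\ge|y|$, with equality only if $b>0$. By (B), this quadrant contains no cell. So all four sums vanish.

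Suppose $|x|+|y|<n$. Call row $a$ *far* if $|a|+|y|\ge n$, and column $b$ *far* if $|x|+|b|\ge n$. No cell lies in both a far row and a far column, since it would have $|a|+|b|>n$.

Let $(a,b)\in T$ be a cell in a far row. Then $|a|>|x|$, so $a<0$. Also $|b|\le n-|a|\le|y|$. If $y>0$, this forces $b=y=n-|a|$, contradicting (B). So $y\le0$, and every cell $(a,b')$ of this row satisfies $b'\ge-|y|=y$ and lies in $T$.

Thus $T$ contains all or none of the cells of each far row. Exchanging the coordinates and reversing signs gives the same statement for far columns. Hence far rows and columns contribute zero to the sum over $T$.

The remaining cells of $T$ satisfy $|a|+|y|<n$ and $|x|+|b|<n$. A boundary cell among them would have $|a|>|x|$ and $|b|>|y|$, hence $a<0<b$, contradicting (B). So they are exactly the inner cells of $T$ whose support meets that of $U_{xy}$. By Lemma 2(a), they contribute $\hom(M,U_{xy})-\hom(N,U_{xy})$.

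Finally, every value $\delta(x,y)$ is one of the sums in the lemma, except when $y=\max I$, and then it is zero. ∎

## 4. Two moves

Let $E_{ab}$ be the matrix unit, and put $H_{ab}=E_{ab}+E_{ba}$. Inequalities between matrices are entrywise.

**Lemma 5.** *Let $M$ be an $\varepsilon$-representation on $V$, with $\mu=\mu(M)$. Suppose that $a<c$, $b<d$, and $[a,c]\times[b,d]$ consists of cells. In each of the following cases there is a step $M\rightsquigarrow M'$ with $\mu(M')=\mu'$.*

**Move I.** *We have $\mu\ge H_{ab}+H_{cd}$, and*
$$\mu'=\mu-H_{ab}-H_{cd}+H_{ad}+H_{bc}.$$

**Move II.** *We have $\eta=1$, $a\le b<c\le d$ and $\mu_{ab},\mu_{cd}>0$, and*
$$\mu'=\mu-H_{ab}-H_{cd}+H_{ad}+E_{bb}+E_{cc}.$$

*Proof.* In each case we give a representation $B=U(\beta)$ with $\beta\le\mu$ admissible, a form on $B$, and an isotropic subrepresentation $L\cong U_{ad}$ of $B$. By Lemmas 3 and 1(a), $M$ is isometric to the orthogonal sum of $B$ and $U(\mu-\beta)$. So it is enough to compute $L^\perp/L$ inside $B$, after which Lemma 1(b) supplies $M'\cong U(\mu')$ on $V$. The matrices $\mu(M')$ and $\mu'$ then agree on inner cells. They have the same row sums, so they agree on boundary cells too.

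*Move I.* Let $Z=U_{ab}\oplus U_{cd}$, and give $B=Z\oplus Z^*$ the hyperbolic form. Lemma 2(b) gives $L\subset Z$ with $L\cong U_{ad}$ and $Z/L\cong U_{cb}$. Then $L^\perp=Z\oplus(Z/L)^*$, so $L^\perp/L\cong U_{cb}\oplus U_{bc}$.

*Move II.* First suppose $a<b$ and $c<d$. Take
$$B=U_{ab}\oplus U_{ba}\oplus U_{dc}\oplus U_{cd},\qquad
\psi=\begin{pmatrix}-1&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&-1\\-1&1\end{pmatrix}:B\to B^*.$$
The nonzero diagonal entries use the canonical maps $U_{ab}\to U_{ba}$ and $U_{cd}\to U_{dc}$. The map $\psi$ is symmetric and invertible, so it is a form.

Let $f=(1,1,1,1)^T:U_{ad}\to B$ and $L=\operatorname{im}f$. Then $f^*\psi=(0,1,-1,0)$, so $f^*\psi f=0$ and $L$ is isotropic. By Lemma 2(b), the kernel of $(1,-1):U_{ba}\oplus U_{dc}\to U_{da}$ is $U_{bc}$. Therefore
$$L^\perp=\ker(f^*\psi)=U_{ab}\oplus U_{bc}\oplus U_{cd}.$$
As a map into $L^\perp$, $f$ is the composite
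$$U_{ad}\xrightarrow{(1,1)^T}U_{ab}\oplus U_{bd}\xrightarrow{\,1\oplus(1,1)^T}U_{ab}\oplus U_{bc}\oplus U_{cd}.$$
By Lemma 2(b), both arrows are injective, with cokernels $U_{bb}$ and $U_{cc}$. So $L\cong U_{ad}$, and there is an exact sequence
$$0\to U_{bb}\to L^\perp/L\to U_{cc}\to0.$$
The map $(1,-1,0):L^\perp\to U_{bb}$ kills $L$ and splits this sequence. Hence $L^\perp/L\cong U_{bb}\oplus U_{cc}$.

If $a=b$, delete the first summand of $B$ and replace the first block of $\psi$ by $(1)$. If $c=d$, delete the last summand and replace the second block by $(-1)$. The same computation applies with those summands omitted. The first, respectively second, arrow of the composite becomes the identity, so $U_{bb}$, respectively $U_{cc}$, disappears from $L^\perp/L$. This agrees with the formula for $\mu'$, since $-H_{xx}+E_{xx}=-E_{xx}$. ∎

In the example above, take $(a,b,c,d)=(-3,-1,0,0)$. Move I replaces $1234\oplus1234$ by $4\oplus1\oplus234\oplus123$. Move II replaces $1234$ by $4\oplus1\oplus23$.

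## 5. Proof of (4)⇒(1)

By Lemma 4, it suffices to show that $\delta\ge0$ implies (1). We use induction on $\sum_{x,y}\delta(x,y)$. If $\Delta=0$, then $M\cong N$ and we are done. Otherwise we find a move on $\mu=\mu(M)$ that lowers $\delta$ and keeps it nonnegative.

**Choice of $a,b,c,d$.** Let $a$ be the first nonzero row of $\Delta$. Its first nonzero entry is a value of $\delta$, hence positive. The row sums to zero, so there are columns $b<k$ with
$$\Delta_{ab}>0>\Delta_{ak}$$
and only zeros between them in row $a$. By symmetry, the columns before $a$ vanish, so $a\le b$.

Column $k$ sums to zero, so it has a positive entry. Choose $\Delta_{cd}>0$ with $b<d\le k$ and with $c$ as small as possible. Then $c>a$.

In the rows before $c$, all entries of $\Delta$ in the columns $(b,k]$ are nonpositive, and $\Delta_{ak}<0$. Hence
$$\delta(x,y)\ \ge\ \delta(x,y')\ >\ \delta(x,k)\ \ge\ 0\qquad(a\le x<c,\quad b\le y\le y'<k).\tag{$*$}$$
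In particular, $\delta\ge1$ on the nonempty rectangle $R=[a,c)\times[b,d)$ and on its transpose $R^T$. Their intersection is $S\times S$, where $S=[b,\min(c,d))$.

We have $\mu_{ab},\mu_{cd}>0$, so $(a,b)$ and $(c,d)$ are cells. For $(x,y)=(a,d)$ and $(x,y)=(b,c)$, the sum in Lemma 4 is a value of $\delta$ on $R$ or $R^T$. It is therefore nonzero, so $(a,d)$ and $(c,b)$ are cells too. The region $|x|+|y|\le n$ is convex, so all of $[a,c]\times[b,d]$ consists of cells.

**Effect of the moves.** The partial sums of $E_{ab}+E_{cd}-E_{ad}-E_{cb}$ form the indicator function $\mathbf 1_R$. Consequently:

- Move I lowers $\delta$ by $\mathbf 1_R+\mathbf 1_{R^T}$.
- Move II lowers $\delta$ by $\mathbf 1_R+\mathbf 1_{R^T}-\mathbf 1_{S\times S}=\mathbf 1_{R\cup R^T}$.

**Choice of the move.** If $\eta=1$ and $b<c\le d$, then Move II applies and keeps $\delta\ge0$.

In all other cases we use Move I. We must check that $\delta\ge2$ on $S\times S$ and that $\mu\ge H_{ab}+H_{cd}$. Since $d\notin\{a,b\}$, the second condition only requires $\mu_{aa}\ge2$ if $a=b$, and $\mu_{cc}\ge2$ if $c=d$. At least one of the following three cases holds.

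- **$c\le b$.** Then $S$ is empty, $a\ne b$ and $c\ne d$. There is nothing to check.

- **$\eta=-1$.** The diagonal of $\mu$ is even, which gives the second condition. Each $\delta(x,x)$ is even, because $\Delta$ is symmetric with even diagonal. For $y\le x$ in $S$, $(*)$ gives $\delta(x,y)\ge\delta(x,x)>0$. So $\delta(x,y)\ge2$, and symmetry covers $y>x$.

- **$c>d$.** Then $c>k$, since otherwise $\Delta_{dc}=\Delta_{cd}>0$ would contradict the minimality of $c$. So $(*)$ also applies to row $k$. For $x,y\in S$ it gives
$$\delta(x,y)>\delta(x,k)=\delta(k,x)>0,$$
and thus $\delta(x,y)\ge2$. If $a=b$, then $a\in S$ and $\mu_{aa}\ge\Delta_{aa}=\delta(a,a)\ge2$.

In every case, Lemma 5 gives a step $M\rightsquigarrow M'$ such that the function $\delta$ of the pair $(M',N)$ is nonnegative and has a smaller sum. By induction, $M'\rightsquigarrow\cdots\rightsquigarrow N$. This proves the theorem. ∎
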